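# A volume count proves the $2r+1$ theorem for parameter identification

Claude

*Autonomous unpublished manuscript*

## Abstract

A theorem of Sontag states that, when a differential equation depends analytically on $r$ parameters, $2r+1$ randomly chosen experiments distinguish every pair of parameter values that can be distinguished at all. The proofs known to us rest on the dimension theory of semianalytic or subanalytic sets. This note gives a proof, under a page long, from the identity theorem, the mean value theorem, and a count of volumes. It yields both the measure and the category assertions of the theorem.

## 1 Introduction

How many exact measurements does it take to learn all that can be learned about the unknown constants in a differential equation? Sontag [12] showed that, for analytic systems with $r$ constants, $2r+1$ random experiments suffice, and that this number cannot be lowered. The sufficiency theorem and its variants are now used in machine learning [3], in statistics [14], and in inverse problems [1].

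Our purpose is to prove it by calculus. The idea is as follows. At resolution $\varepsilon$ there are about $\varepsilon^{-2r}$ pairs of parameters. Each of them should be confused by a fraction of about $\varepsilon$ of the experiments. The chance that some pair is confused by $q$ independent experiments should then be about $\varepsilon^{q-2r}$, which tends to zero when $q\ge 2r+1$. The middle step is false as it stands, but it becomes true after the response is differentiated a suitable number of times.

The systems in question have the form

$$\dot z=f(z,u,x),\qquad z(0)=\chi(x),\qquad y=h(z,u,x), \tag{1}$$

with state $z$, input $u$, output $y$, and a constant vector $x$, called the parameter. An experiment $\lambda$ selects an input $u(t)=\mu(\lambda,t)$, and its outcome is $y(1)$.

### 1.1 An Example

Fix an integer $k\ge2$, and apply constant inputs $u\equiv\lambda$ to the scalar system

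$$\dot z=a(u-b)^k,\qquad z(0)=0,\qquad y=z,$$

whose parameter is $x=(a,b)$. The outcomes for the parameters $(2,b)$ and $(1,b)$ differ by $(\lambda-b)^k$. This difference is at most $\varepsilon$ in absolute value on an interval of length $2\varepsilon^{1/k}$, which is too long for the count above.

However, its derivative of order $k-1$ is $k!\,(\lambda-b)$. This has the same zero, and for it the corresponding interval has length $O(\varepsilon)$. In general the right order of derivative depends on the pair of parameters and on the experiment. That will do no harm, because there are only countably many derivatives to choose from.

### 1.2 The Main Result

**Theorem 1** (Sontag [12, Theorem 1]) *Consider an analytically parametrized system whose parameter space has dimension $r$. The $(2r+1)$-tuples of distinct experiments that distinguish all distinguishable pairs of parameters form a generic set of full measure in $\Lambda^{(2r+1)}$.*

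The terms have the meaning given to them in [12]. In an *analytically parametrized system*, the states, input values, parameters and experiments range over real-analytic manifolds $M$, $U$, $\mathbb X$ and $\Lambda$, and outputs lie in $\mathbb R^p$. The maps $f,\chi,h$ and $\mu:\Lambda\times\mathbb R\to U$ are analytic, and $f(\cdot,u,x)$ is a vector field on $M$. For every $(x,\lambda)$, the solution of (1) is assumed to exist on $[0,1]$. As in [12, Section 2], manifolds are second countable and $\Lambda$ is connected. The *response* of the system is

$$\beta(x,\lambda):=h(z(1),\mu(\lambda,1),x).$$

An experiment $\lambda$ *distinguishes* $x_1$ and $x_2$ if $\beta(x_1,\lambda)\ne\beta(x_2,\lambda)$. A tuple distinguishes them if one of its entries does. If some experiment does, the pair is *distinguishable*, written $x_1\not\sim x_2$.

We write $\Lambda^{(q)}$ for the open subset of $\Lambda^q$ consisting of tuples with distinct entries. A subset of a manifold is *generic* if it contains a countable intersection of open dense sets. It has *full measure* if its complement is Lebesgue null in charts.

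The note is arranged as follows. Section 2 contains the whole argument, stated for arbitrary analytic responses. Section 3, which is not needed for Theorem 1, recovers the finer description of the exceptional set given in [12, Theorem 2], again by elementary means. Section 4 deduces Theorem 1, and Section 5 compares the proof with earlier work and credits its ingredients.

## 2 Distinguishing Sets for Responses

Let $\beta:\mathbb X\times\Lambda\to\mathbb R^p$ be a map, where $\dim\mathbb X=r$ and $\Lambda$ is connected of dimension $m$. We assume $m\ge1$, since otherwise $\Lambda$ is a point and there is nothing to prove. The set of *bad* $q$-tuples is

$$\mathcal B_q:=\{(\lambda_1,\dots,\lambda_q)\in\Lambda^q\mid \exists\, x_1\not\sim x_2\ \text{ with }\ \beta(x_1,\lambda_i)=\beta(x_2,\lambda_i)\ \text{ for all } i\}.$$

In coordinates, $\partial_j$ and $\partial^\alpha$ denote partial derivatives with respect to $\lambda$. Cubes are closed and have edges parallel to the axes.

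### 2.1 Analytic Case: A Volume Count

**Theorem 2** *If $\beta$ is analytic and $q>2r$, then $\mathcal B_q$ is contained in a countable union of compact null sets. In particular, its complement is generic and of full measure in $\Lambda^q$.*

We first carry out the count for simple zeros.

**Lemma 2.1** Let $A\subset\mathbb R^n$ and $B_1,\dots,B_q\subset\mathbb R^m$ be cubes, with $q>n$. For each $i$, let $g_i(\xi,\lambda)$ be a real $C^1$ function on a neighborhood of $A\times B_i$, and suppose that some partial derivative $\partial_{j_i}g_i$ has no zeros on $A\times B_i$. Then

$$K:=\{(\lambda_1,\dots,\lambda_q)\in B_1\times\dots\times B_q\mid \exists\,\xi\in A\ \text{ with }\ g_i(\xi,\lambda_i)=0\ \text{ for all } i\}$$

is compact and null.

*Proof.* The set $K$ is compact, being the projection of a compact set. Choose $c,L>0$ with $|\partial_{j_i}g_i|\ge c$ and $|\nabla_\xi g_i|\le L$ on $A\times B_i$ for all $i$.

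Given $\varepsilon\in(0,1)$, take a grid of $O(\varepsilon^{-n})$ points of $A$ such that every point of $A$ is within $\varepsilon$ of a grid point. If $g_i(\xi,\lambda_i)=0$ and $|\xi-a|\le\varepsilon$, then $|g_i(a,\lambda_i)|\le L\varepsilon$ by the mean value theorem. Hence

$$K\subseteq\bigcup_{a\in\text{grid}}S_1(a)\times\dots\times S_q(a),\qquad S_i(a):=\{\lambda\in B_i\mid |g_i(a,\lambda)|\le L\varepsilon\}.$$

By the mean value theorem again, two points of $S_i(a)$ on a line parallel to the $j_i$-th axis are at most $2L\varepsilon/c$ apart. Integrating over these lines gives $\operatorname{vol}S_i(a)=O(\varepsilon)$, uniformly in $a$. So $\operatorname{vol}K=O(\varepsilon^{q-n})$, and we let $\varepsilon\to0$. ∎

**Proof of Theorem 2**

For $\xi=(x_1,x_2)$ in the $2r$-dimensional manifold $\mathbb X^2$, put

$$F(\xi,\lambda):=|\beta(x_1,\lambda)-\beta(x_2,\lambda)|^2. \tag{2}$$

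Fix countable atlases of $\mathbb X^2$ and $\Lambda$. By a *rational cube* we mean one of these charts together with a cube in it that has rational vertices.

Let $(\lambda_1,\dots,\lambda_q)$ be bad. Then there is a $\xi$ such that $F(\xi,\cdot)$ vanishes at every $\lambda_i$ but not identically. By the identity theorem on the connected manifold $\Lambda$, in a chart around $\lambda_i$ some partial derivative of $F(\xi,\cdot)$ is nonzero at $\lambda_i$. Take one of least order. This order is positive, so the derivative has the form $\partial_{j_i}g_i$ with $g_i=\partial^{\alpha_i}F$, and minimality gives

$$g_i(\xi,\lambda_i)=0,\qquad \partial_{j_i}g_i(\xi,\lambda_i)\ne0. \tag{3}$$

Choose rational cubes $A\ni\xi$ and $B_i\ni\lambda_i$, the latter in the charts just used, so small that $\partial_{j_i}g_i$ has no zeros on $A\times B_i$ for any $i$. Our tuple then belongs to the compact null set $K$ of Lemma 2.1, with $n=2r$.

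This set $K$ is determined by the rational cubes $A,B_i$ and the multi-indices $\alpha_i$, so only countably many such sets arise. This proves the first assertion. The second follows because the complement of a compact null set is open and dense. ∎

### 2.2 Smooth Case: Only Flat Zeros Matter

Analyticity was needed only to find a nonzero derivative at $\lambda_i$. Call a smooth map *flat* at a point if its Taylor series there is zero.

**Proposition 2.2** Let $\beta$ be of class $C^\infty$ and let $q>2r$. For a generic set of tuples $(\lambda_1,\dots,\lambda_q)$ of full measure, the following holds: whenever the tuple fails to distinguish $x_1$ and $x_2$, the difference $\beta(x_1,\cdot)-\beta(x_2,\cdot)$ is flat at some $\lambda_i$.

*Proof.* Suppose the difference vanishes at every $\lambda_i$ and is flat at none. If $P\ne0$ is its lowest homogeneous Taylor term at $\lambda_i$, then the Taylor series of $F(\xi,\cdot)$ there begins with $|P|^2\ne0$. So (3) can be arranged, and the rest of the proof of Theorem 2 applies unchanged. ∎

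This explains why the smooth counterexamples in [12, Section 2.3] are built from flat functions.

## 3 The Bad Set is a Union of Submanifolds

For completeness, we also prove the exact statement of [12, Theorem 2].

**Theorem 3** *If $\beta$ is analytic and $q>2r$, then $\mathcal B_q\cap\Lambda^{(q)}$ is a countable union of embedded analytic submanifolds of $\Lambda^q$ of positive codimension.*

The one additional tool is the rank theorem: an analytic map of constant rank is linear in suitable analytic coordinates around any given point and its image.

**Lemma 3.1** Let $N$ and $Y$ be analytic manifolds, and let $H:N\to\mathbb R$ and $\pi:N\to Y$ be analytic. Then $\pi(H^{-1}(0))$ is a countable union of embedded analytic submanifolds of $Y$.

*Proof.* We use induction on $d=\dim N$. If $d=0$, the set is countable. Let $d>0$. By passing to a countable cover of $N$, we may assume that $N$ is an open ball in $\mathbb R^d$ and that $Y$ is open in a Euclidean space. Define an analytic function $\varphi\not\equiv0$ on $N$ as follows.

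- If $H\not\equiv0$, take $\varphi=H$. Then $H$ has no zeros in $\{\varphi\ne0\}$.
- If $H\equiv0$, let $k$ be the largest rank of $D\pi$, and take for $\varphi$ a $k\times k$ minor of $D\pi$ that is not identically zero ($\varphi=1$ if $k=0$). Then $\pi$ has constant rank on $\{\varphi\ne0\}$. By the rank theorem, this set is a countable union of open sets whose images are embedded analytic submanifolds.

In both cases, the part of $H^{-1}(0)$ where $\varphi\ne0$ has an image of the required kind. By the argument that gave (3), each zero of $\varphi$ lies in one of the countably many sets

$$N_\alpha:=\{\partial^\alpha\varphi=0,\ \nabla\partial^\alpha\varphi\ne0\},$$

where derivatives are now taken in $\mathbb R^d$. Each nonempty $N_\alpha$ is an analytic manifold of dimension $d-1$. The induction hypothesis, applied to the restrictions of $H$ and $\pi$ to these manifolds, accounts for the rest of the image. ∎

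**Proof of Theorem 3**

Let $N$ be the open subset of $\mathbb X^2\times\Lambda^{(q)}$ where $x_1\not\sim x_2$. Let $H=\sum_iF(\xi,\lambda_i)$, with $F$ as in (2), and let $\pi$ be the projection to $\Lambda^q$. Then $\pi(H^{-1}(0))=\mathcal B_q\cap\Lambda^{(q)}$, and Lemma 3.1 writes this set as a countable union of submanifolds. By Theorem 2 it contains no nonempty open set, so all of them have positive codimension. ∎

## 4 Application to Systems

We now prove Theorem 1. As in [12], the response of a system is analytic because of the classical theorem that the flow of an analytic vector field is analytic on its open domain of definition. Indeed, apply that theorem to the equations

$$\dot z=f(z,\mu(\lambda,s),x),\qquad \dot x=0,\qquad\dot\lambda=0,\qquad\dot s=1,$$

started at $(\chi(x),x,\lambda,0)$. It shows that $z(1)$, and hence $\beta$, is analytic in $(x,\lambda)$.

By Theorem 2, the complement of $\mathcal B_{2r+1}$ is generic and of full measure in $\Lambda^{2r+1}$. Both properties are preserved on restriction to the open subset $\Lambda^{(2r+1)}$. ∎

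**Remark 4.1** If solutions exist for all positive times, the duration $T$ may be made part of the experiment. The output $y(T)$ is analytic in $(x,\lambda,T)$, so Theorem 2 applies with $\Lambda\times(0,\infty)$ in place of $\Lambda$. □

## 5 Comments and Related Work

### 5.1 Earlier Proofs

The proof in [12] forms the set of all pairs of distinguishable parameters together with tuples that confuse them. It bounds the dimension of this semianalytic set by the dimensions of its fibers, and then projects. The facts needed for these steps come from stratification theory, through [11].

The finite witness theorem of Amir, Gortler, Avni, Ravina and Dym [3] follows the same plan, using the o-minimality of globally subanalytic sets. So does the recent theorem of Alberti, Poletti, Sanna and Santacesaria [1], using subanalytic dimension theory. Both cover more general parameter sets, and [1] also treats infinite-dimensional spaces of experiments.

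The proof of Theorem 2 above never assigns a dimension to a zero set or to a projection. It uses no stratification, no implicit function theorem, no form of Sard's theorem, and no induction on dimension. Vector outputs, measure and category are handled in the same step.

### 5.2 Simple Zeros

The closest elementary result is due to Alberti, Sanna and Santacesaria [2, Theorem 2.5(i)]. They prove identifiability for $C^1$ responses under a rank hypothesis, by the implicit function theorem, a bound on Hausdorff dimension, and averaging over the remaining coordinates. The rank-one case of their argument is a counterpart of Lemma 2.1.

Their hypothesis requires the difference of two responses to have a nonzero differential at each of its zeros. It fails in the example of Section 1.1, so their theorem does not contain Theorem 1. The passage to derivatives in (3) is what makes such a hypothesis unnecessary here.

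### 5.3 The Techniques

Neither of our two ingredients is new by itself.

Covering a zero set by the regular zeros of derivatives is a classical device. It is the basis of Mityagin's short proof [8] that the zero set of a nonzero analytic function is null. As we recall those papers, Friz and Robinson [6] and Kukavica and Robinson [7] combine it with a Hölder implicit function theorem to distinguish the elements of a set of box dimension $d$ by point values, with bounds of the type $16d+1$.

Combining a grid with a union bound is the standard method for measurements that depend linearly on the random choice. See Sauer, Yorke and Casdagli [10], Eldar, Needell and Plan [5], and Stotz, Riegler, Agustsson and Bölcskei [13].

The contribution of this note is the observation that the first device supplies exactly the $O(\varepsilon)$ estimate that the second requires, and that nothing more is needed for the sharp theorem.

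### 5.4 Connectedness

The parameter space need not be connected, but $\Lambda$ must be. For example, let $\mathbb X=\mathbb R$, let $\Lambda$ consist of two lines, and put $\beta(x,\lambda)=x$ on the first and $\beta(x,\lambda)=0$ on the second. Then every tuple taken from the second line is bad.

### 5.5 The Number of Experiments

The number $2r$ entered only as the dimension of the cube $A$. If $x_2$ is fixed in advance, the same proof with $\xi=x_1$ shows that $r+1$ experiments suffice, as noted in [12, Section 6.10]. The count $2r+1$ for pairs is the one familiar from Whitney's embedding theorem and from generic observability [4, 9]. The examples in [12, Sections 3.2 and 4.1] show that it is optimal.
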